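\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cc}{\hat{c}}
\newcommand{\me}{\widetilde{\alpha}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\DR}{\mathrm{DR}}

\begin{document}

\title{Equivalences between birational Landau-Ginzburg B-models of dimension at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Segal conjectured that birational Calabi-Yau Landau-Ginzburg B-models have quasi-equivalent categories of B-branes. For zero superpotential this is the conjecture of Bondal and Orlov, which is known up to dimension three. We consider connected models that are projective over an affine base and have non-zero superpotential and proper critical locus. For these we prove the conjecture up to dimension five, for arbitrary proper birational maps. We also prove it in every dimension when the central charge is at most one, and when both categories come from K3 surfaces. The proof uses a new formula for the central charge in terms of Saito's minimal exponent.
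\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about a conjecture of Segal \cite{segal}. It arose from Orlov's theorem \cite{orlovCY}, which identifies the derived category of a quintic threefold $\{f=0\}$ with the category of graded matrix factorizations of $f$. Following Witten and Herbst, Hori and Page \cite{HHP}, Segal viewed the theorem as a statement about two five-dimensional Landau-Ginzburg models,
$$(K_{\P^4},\,fp)\qquad\mbox{and}\qquad([\C^5/\mu_5],\,f).$$
They are two GIT quotients of one vector space by $\C^*$, and he proved that any such Calabi-Yau pair have the same category $Br(X,W)$ of B-branes. He then conjectured that the GIT presentation is irrelevant, and that it is enough for the two models to be birational and Calabi-Yau.

When $W=0$ this is the conjecture of Bondal, Orlov and Kawamata \cite{BO, kawamata}. In dimension at most three it follows from \cite{bridgeland, BKR}, and a superpotential can be carried through those equivalences \cite{BP}. The results we know of in higher dimensions all require some special structure. Examples are abelian and quasi-symmetric variations of GIT \cite{segal, BFK, HL, HLS}, toroidal flops \cite{kawamata}, and certain hyperk\"ahler manifolds \cite{MSYZ, DWZ}.

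We show that a non-zero superpotential makes the problem easier by two dimensions. Call a Calabi-Yau model \emph{compact} if $X$ is projective over an affine variety, $W\neq0$, and the critical locus of $W$ is proper and non-empty. Call it \emph{connected} if $Br(X,W)$ is indecomposable. Birational maps will be proper, since otherwise the conjecture is false (Example \ref{cremona}). The precise definitions are in Section \ref{models}.

\begin{thm}\label{main}
Let $(X,W)$ and $(X',W')$ be connected compact Calabi-Yau models of dimension at most five. If they are birational, then
$$Br(X,W)\simeq Br(X',W').$$
\end{thm}

We allow orbifolds, and we assume nothing about how the birational map is built. In particular we do not need $X$ and $X'$ to be derived equivalent, which is not known in dimensions four and five.

The proof is organised by the \emph{central charge} $\cc$, which is the Calabi-Yau dimension of $Br(X,W)$. It has three ingredients, all valid in every dimension.

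First, we prove (Theorem \ref{charge}) that
$$\cc=\dim X-2\,\me(W),$$
where $\me(W)$ is Saito's minimal exponent. For an isolated quasi-homogeneous singularity this is the classical formula for the smallest spectral number. In general the R-charges may have either sign, and may act non-trivially on the critical locus. It is then not even obvious that $\cc\geq0$. The formula implies this, and also that the critical locus has dimension at most $\cc$. The relation between integral minimal exponents and Hodge structures of Calabi-Yau type has been studied for projective hypersurfaces by Park \cite{park}.

Second, we show that if $\dim X=\cc+2$, or if $\cc\leq1$, then $Br(X,W)$ is the derived category of a union of projective Calabi-Yau orbifolds (Theorems \ref{hyper} and \ref{small}). The first case generalises Orlov's theorem. It is proved by running the argument of \cite{segal, shipman} on $X\times\C$, using the wall-crossing theorem of \cite{BFK}.

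Third, we show that if two birational models both have geometric categories, then the two Calabi-Yau manifolds have the same integral transcendental lattice (Theorem \ref{periods}). With Torelli theorems this gives the following.

\begin{thm}\label{anydim}
Let $(X,W)$ and $(X',W')$ be birational compact Calabi-Yau models of any dimension. Then $Br(X,W)\simeq Br(X',W')$ in each of these cases:
\begin{enumerate}
\item both models are connected and $\cc\leq 1$;
\item both categories are derived categories of K3 surfaces, or both are derived categories of abelian surfaces.
\end{enumerate}
\end{thm}

The idea of comparing two K3 surfaces through their transcendental lattices on a common blow-up was used by Hassett and Lai \cite{HaL} for a Cremona transformation. Kapustka and Rampazzo \cite{KR} used it for roofs of projective bundles.

We do not prove Segal's conjecture in general. Theorem \ref{main} in dimension six would already imply the Bondal-Orlov conjecture for Calabi-Yau fourfolds (Remark \ref{sharp}). Our equivalences are also less explicit than those of \cite{segal}, and we say nothing about monodromy.

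The paper is arranged as follows.

In Section \ref{sketch} we sketch the argument when all functions have positive R-charge.

In Section \ref{models} we give the definitions, and list the facts about B-branes that we use.

In Section \ref{central} we prove the formula for the central charge.

In Section \ref{phases} we construct the geometric phases.

In Section \ref{equivalences} we compare the geometric phases of birational models, and prove Theorems \ref{main} and \ref{anydim}.

\subsection{A sketch proof for cones}\label{sketch}

Normalise the R-charge action of $\C^*$ so that $W$ has weight $1$, and suppose that all non-constant homogeneous functions on $X$ have positive weight. The volume form has some weight $r$, and $\cc=\dim X-2r$.

Suppose first that $r=1$. Add a co-ordinate $p$ of weight $-1$ and divide $X\times\C$ by $\C^*$. This is a Calabi-Yau GIT problem with superpotential $pW$. One extreme phase is $(X,W)$. The other is the canonical bundle of the orbifold $E=[X^+/\C^*]$, where $X^+$ is the locus on which some function of positive weight is non-zero. By Kn\"orrer periodicity the B-branes in that phase form the derived category of
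$$M=\{W=0\}\subset E.$$
For $X=[\C^5/\mu_5]$ this is the quintic. If we replace $X$ by a birational model then $M$ changes birationally. But $M$ has dimension $\dim X-2\leq3$, so Bridgeland's theorem applies to it.

If $r\geq2$ the GIT problem is not Calabi-Yau, and this argument fails. However, for $\dim X\leq5$ we then have $\cc\leq1$. Our formula for $\cc$ rules out negative values, and shows that locally $W$ is a quadratic form plus a function of at most three variables. So locally we are back in the case $r=1$. This is enough to show that a connected model has the category of a point or of an elliptic curve. Finally, the volume form survives a birational map, and it determines the period of the elliptic curve.

\section{Landau-Ginzburg B-models}\label{models}

An \emph{orbifold} is a smooth, separated, connected Deligne-Mumford stack of finite type over $\C$ with trivial generic stabiliser. We write $|X|$ for its coarse space.

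In \cite{segal} the R-charge is an action of $\C^*_R$ for which $W$ has weight $2$ and $-1$ acts trivially. We work with the group $G=\C^*_R/\{\pm1\}$, so $W$ has weight $1$. By Euler's formula, the critical locus $\Crit(W)$ lies in $\{W=0\}$.

\begin{defn}
A \emph{compact Calabi-Yau model} is an $n$-dimensional orbifold $X$ with an action of $G$ and a non-zero function $W$ of weight $1$, such that
\begin{enumerate}
\item $|X|$ is projective over an affine variety,
\item $X$ has a nowhere-vanishing $n$-form $\Omega$,
\item $\Crit(W)$ is proper and non-empty.
\end{enumerate}
\end{defn}

A unit on $G\times X$ is the product of a character and a unit on $X$. It follows that $\Omega$ is homogeneous, and so is every unit on $X$. The units have weight zero, because $\Crit(W)$ contains a fixed point. So the weight $r\in\Z$ of $\Omega$ does not depend on its choice. The \emph{central charge} is
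$$\cc=n-2r.$$

A \emph{B-brane} is a $\C^*_R$-equivariant vector bundle with an endomorphism $d$ of R-charge $1$ such that $d^2=W$. These form a $\Z$-graded dg-category \cite{segal}, and we write $Br(X,W)$ for its idempotent-complete triangulated hull. The model is \emph{connected} if $Br(X,W)$ is not an orthogonal sum of two non-zero subcategories.

We use the following standard facts. The first three hold for smooth quotient stacks in general.

\begin{description}
\item[Locality.] $Br(X,W)$ satisfies \'etale descent, and depends only on the formal neighbourhood of $\Crit(W)$ \cite{orlovformal, PV, preygel}. In particular it is a direct sum over the connected components of $\Crit(W)$.

\item[Kn\"orrer periodicity.] Adding two homogeneous co-ordinates $u,v$ and a term $uv$ does not change the category. Also, let $s$ be a transverse section of a line bundle $L$, and let $p$ be the fibre co-ordinate on $L^{-1}$, with R-charge acting only on the fibres. Then $Br(L^{-1},ps)\simeq D^b(\{s=0\})$ \cite{shipman, hirano}.

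\item[Wall-crossing.] Let a reductive group $H$ act on a smooth quasi-projective variety $P$, commuting with R-charge and preserving $W$. Let $S_\pm\subset P$ be closed Kempf-Ness strata for one-parameter subgroups $\lambda^{\pm1}$, with the same fixed component $Z$. If $\lambda$ acts trivially on $\omega_P|_Z$, then the two models $([(P\setminus S_\pm)/H],W)$ have quasi-equivalent categories \cite[Theorem 3.5.2]{BFK}.

\item[Duality.] For a compact Calabi-Yau model, $Br(X,W)$ is smooth and proper, and its Serre functor is $[\cc]$ \cite{FK}.

\item[Closed states.] For an orbifold $X$ with quasi-projective coarse space and inertia stack $IX$,
$$HH_\bullet(Br(X,W))\cong H^\bullet\big(IX,(\Omega^\bullet_{IX},-dW\wedge)\big).$$
This commutes with pull-backs, and tensoring with a line bundle acts as multiplication by its Chern character. The isomorphism is constructed in \cite{CKS} with $\Z_2$-gradings. The construction is homogeneous for R-charge, as in \cite{segalclosed}, and a global $j$-form of weight $w$ on $X$ has homological degree $j-2w$.
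\end{description}

\begin{defn}
Two compact Calabi-Yau models are \emph{birational} if there is a $G$-equivariant birational map between them which identifies the superpotentials, and whose graph is proper over both $|X|$ and $|X'|$.
\end{defn}

Properness is not mentioned in \cite{segal}, but it holds for the GIT quotients considered there. It cannot be dropped, even for maps that preserve the volume forms.

\begin{eg}\label{cremona}
Let $X$ be the total space of $\cO(-a)\oplus\cO(-b)$ over $\P^5$, with $a+b=6$. Let $W=p_1f_1+p_2f_2$, where $f_1,f_2$ define a smooth complete intersection $M$ of degrees $(a,b)$. Then $Br(X,W)\simeq D^b(M)$. Over an affine chart of $\P^5$ put $u=W$ and $v=p_2/f_1$. This identifies $X$ birationally and equivariantly with $\C^5\times\C^2_{u,v}$, carrying its standard volume form and the superpotential $u$. The result does not depend on $(a,b)$. But $M$ has Euler number $-176$ for $(2,4)$ and $-144$ for $(3,3)$, so these two categories differ.
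\end{eg}

\begin{conj}[Segal]\label{conj}
Birational compact Calabi-Yau models have quasi-equivalent categories of B-branes.
\end{conj}

Given birational models, resolve the closure of the graph in $X\times X'$ equivariantly. We get an orbifold $\widetilde X$ with proper birational maps
\begin{equation}\label{roof}
X\stackrel{\pi}{\longleftarrow}\widetilde X\stackrel{\pi'}{\longrightarrow}X'.
\end{equation}
It follows that $X$ and $X'$ have the same global functions and the same global $n$-forms. So we may take $\Omega'=\Omega$, and the two models have the same central charge.

\section{The central charge}\label{central}

Let $\me_x(W)$ be the minimal exponent of $W$ at a point $x$ of $\{W=0\}$, computed on an \'etale chart \cite{saitomicro, MP}. This is a positive rational number if $x$ is critical, and is infinite otherwise. Let $\me(W)$ be its minimum over all $x$. The aim of this section is:

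\begin{thm}\label{charge}
For a compact Calabi-Yau model we have $r=\me(W)$. Hence $\cc=n-2\,\me(W)$.
\end{thm}

We recall how $\me(W)$ is computed. Let
$$\mathcal B=\bigoplus_{j\geq0}\cO_X\,\partial_t^j\delta$$
be the push-forward of the $\mathcal D$-module $\cO_X$ along the graph of $W$. Thus $t\delta=W\delta$, and $\xi\delta=-\xi(W)\partial_t\delta$ for any vector field $\xi$. Let $F_k\mathcal B$ be the sum of the terms with $j\leq k$. Let $V^\bullet$ be the $V$-filtration, indexed so that $\partial_tt-\alpha$ is nilpotent on $\mathrm{gr}_V^\alpha\mathcal B$. Saito's criterion \cite{saitoideals, MP} says that for an integer $j\geq0$ and $\beta\in(0,1]$,
\begin{equation}\label{criterion}
\me(W)\geq j+\beta\quad\Longleftrightarrow\quad\partial_t^j\delta\in V^\beta\mathcal B.
\end{equation}

For $\alpha\in[0,1)$, the filtered $\mathcal D_X$-module $N=\mathrm{gr}_V^\alpha\mathcal B$ is an eigenspace of the vanishing cycles of $W$, and it is supported on $\Crit(W)$. We place its de Rham complex $\DR(N)$ in degrees $-n,\dots,0$.

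\begin{lem}\label{strict}
If $F_{k-1}N=0$, then the natural map
$$H^0(X,\omega_X\otimes F_kN)\longrightarrow H^0(X,\DR(N))$$
is injective.
\end{lem}
\begin{proof}
The sheaf $\omega_X\otimes F_kN$ is the first step of the Hodge filtration on $\DR(N)$. If $X$ is a variety, then $N$ is a summand of a mixed Hodge module with projective support. The lemma is then Saito's theorem that the direct image to a point is strict \cite{saitoMHM}.

For an orbifold, apply the same theorem to the vanishing cycles of $W$ on the pure Hodge module $\Q^H_{|X|}[n]$. \'Etale locally $|X|$ is a quotient $U/\Gamma$ of a smooth chart by a finite group, and this Hodge module is the invariant part of the direct image from $U$. Filtered vanishing cycles and filtered de Rham complexes commute with finite direct images and with invariants. So the filtered complex we obtain is $R\Gamma(X,\DR(N))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charge}]
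Write $\me(W)=k+\alpha$, with $k\geq0$ an integer and $\alpha\in[0,1)$. Put $u=\partial_t^k\delta$ and $N=\mathrm{gr}^\alpha_V\mathcal B$.

By (\ref{criterion}) we have $F_{k-1}\mathcal B\subset V^1\mathcal B$, so $F_{k-1}N=0$. We also have $u\in V^\alpha\mathcal B$. For $\alpha>0$ this is (\ref{criterion}), and for $\alpha=0$ we have $k\geq 1$ and $u\in\partial_tV^1\mathcal B\subset V^0\mathcal B$. Finally $u\notin V^{>\alpha}\mathcal B$, again by (\ref{criterion}). So $\Omega\otimes u$ is a non-zero section of $\omega_X\otimes F_kN$. By Lemma \ref{strict} it has a non-zero class
$$[\Omega\otimes u]\in H^0(X,\DR(N)).$$

Let $\xi$ be the vector field generating the action of $G$. Then $\xi(W)=W$ and $d\,\iota_\xi\Omega=r\Omega$. The first identity gives $\xi\delta=-\partial_tt\delta$, so
$$\xi u=-\partial_t^{k+1}t\,\delta=-(\partial_tt+k)u.$$
Therefore in $\DR(N)$ we have
$$d(\iota_\xi\Omega\otimes u)=\Omega\otimes(r-k-\partial_tt)u.$$
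This says that $[\Omega\otimes u]$ is an eigenvector of $\partial_tt$ with eigenvalue $r-k$. Since $\partial_tt-\alpha$ is nilpotent on $N$, we get $r=k+\alpha$.
\end{proof}

\begin{cor}\label{bounds}
For a compact Calabi-Yau model,
$$0\leq\dim\Crit(W)\leq\cc\leq n-2.$$
At every critical point the kernel of the Hessian has dimension at most $3\cc$.
\end{cor}
\begin{proof}
Since $r=\me(W)$ is a positive integer, $\cc\leq n-2$.

We use three properties of minimal exponents \cite{saitomicro, MP}. A germ in $m$ variables of multiplicity $e\geq2$ has $\me\leq m/e$. Restriction to a general hyperplane does not decrease $\me$. And $\me$ is additive for sums of functions in separate variables.

Suppose $\Crit(W)$ has dimension $s$. On a chart, the restriction of $W$ to the intersection of $s$ general hyperplanes still has a singular point. So $r\leq(n-s)/2$, that is, $s\leq\cc$.

If the kernel of the Hessian at $x$ has dimension $k$, then $W$ is the sum of a non-degenerate quadratic form in $n-k$ variables and a germ in $k$ variables which is zero or has multiplicity at least $3$. So $r\leq(n-k)/2+k/3$, that is, $k\leq3\cc$.
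\end{proof}

\section{Geometric phases}\label{phases}

Throughout this section $(X,W)$ is a compact Calabi-Yau model.

\subsection{Models of dimension $\cc+2$}\label{hypersection}

\begin{thm}\label{hyper}
If $\dim X=\cc+2$, then $Br(X,W)\simeq D^b(M)$, where $M$ is a disjoint union of projective orbifolds of dimension $\cc$ with trivial canonical bundle.
\end{thm}

The hypothesis says that $r=1$. Let $Y=\mathrm{Spec}\,H^0(X,\cO_X)$, so that $|X|\to Y$ is projective. Let $Y^+$ (respectively $Y^-$) be the open set where some homogeneous function of positive (respectively negative) weight is non-zero, and let $X^\pm$ be their preimages. The stacks $[X^\pm/G]$ are smooth and Deligne-Mumford, with coarse spaces projective over $Y/\!\!/G$. Put
$$M_\pm=\{W=0\}\subset[X^\pm/G].$$
The image of $\Crit(W)$ in $Y$ is finite, so it consists of fixed points. Hence $\Crit(W)$ does not meet $X^\pm$, and $M_\pm$ is smooth of dimension $\cc$ (or empty). The canonical bundle of $[X^\pm/G]$ is $\cO(-1)$ and $W$ is a section of $\cO(1)$, so $M_\pm$ has trivial canonical bundle.

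\begin{lem}\label{difference}
There is a quasi-equivalence
$$Br(X,W)\oplus D^b(M_-)\simeq D^b(M_+).$$
\end{lem}
\begin{proof}
Let $G$ act on $X\times\C$, giving the new co-ordinate $p$ weight $-1$. We now treat $G$ as a gauge group. We introduce a new R-charge, acting only on $p$, and take the superpotential $pW$. The form $\Omega\wedge dp$ is $G$-invariant.

Choose a linearised ample line bundle on $|X|$ and twist it by rational characters of $G$. The semi-stable locus in $X\times\C$ changes at finitely many walls, given by the weights of the line bundle on the fixed components. In the two extreme chambers, a point is unstable exactly when its orbit has a limit in a prescribed direction. As $|X|\to Y$ is proper, this can be tested in $Y\times\C$. So the extreme semi-stable loci are
$$U_+=X^+\times\C\qquad\mbox{and}\qquad U_-=(X^-\times\C)\cup\{p\neq0\}.$$

We claim that the category of B-branes does not change at any wall. Write $X\times\C=[P/GL_n]$ using the frame bundle of $X$. The space $P$ is a smooth variety, affine over $|X|\times\C$, and it carries an action of $H=GL_n\times G$. Restrict to the semi-stable locus of the wall. Locally over its good quotient $P$ is affine, and the two neighbouring chambers are given by a character of $G$ and its inverse. So the loci we remove are unions of Kempf-Ness strata.

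All stabilisers in $H$ have dimension at most one, since those in $GL_n$ are finite. So at a point over the $G$-fixed locus the identity component of the stabiliser is a single one-parameter subgroup $\lambda$, which is non-trivial in $G$. The strata on the two sides of the wall are the $H$-sweeps of the attracting and repelling sets of the same $\lambda$-fixed components. Strata belonging to different components lie over disjoint closed subsets of the good quotient, so we can treat them one at a time. The bundle $\omega_P$ is $H$-equivariantly trivial, because $\Omega\wedge dp$ is invariant. So the wall-crossing theorem applies, and
$$Br([U_-/G],pW)\simeq Br([U_+/G],pW).$$

The right-hand side is $D^b(M_+)$ by Kn\"orrer periodicity. The critical locus of $pW$ on $X\times\C$ is
$$\big(\{W=0\}\times0\big)\ \cup\ \big(\Crit(W)\times\C\big).$$
These two closed sets meet in $\Crit(W)\times0$, which lies outside $U_-$. So the left-hand side is a direct sum of two pieces. The first can be computed on $X^-\times\C$, and it is $D^b(M_-)$. The second can be computed on $\{p\neq0\}$, where setting $p=1$ gives back $(X,W)$ with its original R-charge.
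\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
Let $N$ be a connected component of $M_+$ or $M_-$. Since $\omega_X$ is trivial, $X$ has no stabilisers in codimension one. So the generic stabiliser of $N$ is a subgroup $\mu_e\subset G$. Then $N$ is a $\mu_e$-gerbe over an orbifold $\bar N$ with trivial canonical bundle. The line bundle $\cO(1)$ has weight one for $\mu_e$, so
\begin{equation}\label{gerbe}
D^b(N)\simeq D^b(\bar N)^{\oplus e}.
\end{equation}

The category $D^b(\bar N)$ is indecomposable. Indeed it is generated by vector bundles, and every non-zero vector bundle maps to the sky-scraper sheaf at any chosen non-stacky point. It is Hom-finite exactly when $\bar N$ is proper, because $|\bar N|$ is projective over an affine variety.

By Lemma \ref{difference}, $Br(X,W)$ is a sum of some of the indecomposable summands of $D^b(M_+)$. It is Hom-finite, so only proper components occur.
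\end{proof}

\subsection{Models of central charge at most one}

\begin{thm}\label{small}
If $\cc=0$, then $Br(X,W)$ is the derived category of a finite set. If $\cc=1$, it is the derived category of a finite disjoint union of elliptic curves.
\end{thm}

We will prove a local version of this first, and use it to construct a bounded t-structure.

Let $x\in\Crit(W)$ be a fixed point of $G$. Its stabiliser $\Gamma$ in $[X/G]$ is an extension of $G$ by a finite group, so $\Gamma^0\cong\C^*$ covers $G$ with some degree $d$. By \cite{AHR} there is an \'etale chart $[U/\Gamma]\to[X/G]$ at $x$, with $U$ smooth and affine. We divide all $\Gamma^0$-weights by $d$, so that $W$ still has weight $1$.

The Hessian pairs co-ordinates of weight $w$ with co-ordinates of weight $1-w$, and the sum of all the weights is $r$. So if $w_1,\dots,w_k$ are the weights of co-ordinates on the kernel of the Hessian, then
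\begin{equation}\label{weights}
\sum_{i=1}^k(1-2w_i)=\cc.
\end{equation}

\begin{lem}\label{fixed}
If $\cc\leq1$, then $G$ fixes every point of $\Crit(W)$, and all the weights $w_i$ are non-negative.
\end{lem}
\begin{proof}
If $\cc=0$, the critical points are non-degenerate by Corollary \ref{bounds}. So let $\cc=1$, which gives $k\leq3$.

Call a fixed critical point \emph{bad} if some $w_i$ is negative there. The kernel of the Hessian is the tangent space to $\Crit(W)$. So if $\Crit(W)$ contains a non-trivial orbit, the limit of that orbit at $\infty\in\overline{G}$ is bad. We claim that every bad point is the limit at $0$ of a non-trivial orbit in $\Crit(W)$. Granting this, one bad point produces an infinite chain of orbits. That is impossible, since the weight of a linearised ample line bundle is strictly monotone along a chain and takes finitely many values. So the lemma follows from the claim.

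At a bad point choose homogeneous formal co-ordinates in which $W$ is a non-degenerate quadratic form plus $g(x_1,\dots,x_k)$, with $g$ vanishing to order at least three. We must find a curve of critical points of $g$ in the span of the axes of positive weight. Order the weights decreasingly. By (\ref{weights}) we have $k=2$ or $k=3$, and $w_1>0$. If the $x_1$-axis is critical we are done. Otherwise $g$ contains a monomial $x_1^ax_j$ with $a\geq2$, where possibly $j=1$. This monomial has weight $1$.

If $k=2$, then $w_1+w_2=1/2$ and $w_2<0$, so $w_1>1/2$. The monomial has weight at least $w_1+(w_1+w_2)>1$, a contradiction.

If $k=3$, then $w_1+w_2+w_3=1$ and $w_3<0$, so again $w_1>1/2$. The monomial has weight at least
$$2w_1+w_3=1+(w_1-w_2).$$
So $w_1=w_2>1/2$. Then $g$ has no terms in $x_1,x_2$ alone, and its part linear in $x_3$ is $x_3q(x_1,x_2)$ for a quadratic form $q$. The curve $\{x_3=q=0\}$ is critical, which proves the claim.
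\end{proof}

Let $S$ be the reduced stack underlying $[\Crit(W)/G]$, rigidified by the identity components of its stabilisers. This is a Deligne-Mumford stack. By locality, $Br(X,W)$ is the category of global sections of an \'etale sheaf of dg-categories $\mathcal C$ on $S$.

\begin{lem}\label{local}
Let $\cc\leq1$. Then $S$ is covered by smooth affine \'etale charts $B$ on which $\mathcal C(B)\simeq D^b(C)$, compatibly with \'etale base change, where either
\begin{enumerate}
\item $C$ is smooth, and finite and flat over $B$, or
\item $B$ is a point and $C$ is a disjoint union of elliptic curves.
\end{enumerate}
\end{lem}
\begin{proof}
We work on $[U/\Gamma^0]$ near a critical point. Choose homogeneous \'etale co-ordinates $(x,y)$ in which the Hessian is block diagonal, as follows. The $x$'s are co-ordinates on its kernel, except that if $k=2$ we add one co-ordinate of weight $1/2$ on which the Hessian is non-zero. Such a co-ordinate exists because in that case the rank $n-2$ is odd. In every case the number of $y$'s is even, and the Hessian is non-degenerate on them.

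Let $U^\flat=\{\partial W/\partial y=0\}$, let $g=W|_{U^\flat}$, and let $B$ be the fixed locus of $\Gamma^0$ in $U^\flat$. By Lemma \ref{fixed}, $B$ contains every critical point. The formal neighbourhood of $B$ in $U^\flat$ is that of the zero section in $B\times\C^l$, where $\C^l$ has positive weights. Being homogeneous, $g$ is a polynomial on $B\times\C^l$.

By the Morse lemma with parameters, on the formal neighbourhood of $U^\flat$ we can write $W=g+Q(y)$, where $Q$ is a non-degenerate homogeneous quadratic form. Its weight $1/2$ part has even rank, so $Q$ is hyperbolic \'etale locally on $B$, and hence on the formal neighbourhood of $B$. By locality and Kn\"orrer periodicity we may discard it. We are left with $\Gamma^0$-equivariant matrix factorizations of $g$ on $B\times\C^l$.

If $k=\cc$, then $l=0$ by (\ref{weights}), and $g=0$. The category is $D^b(B)^{\oplus d}$, and we are in case 1.

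Otherwise $\cc=1$, $\dim B+l=3$, and the weights on $\C^l$ sum to $1$. The critical locus of $g$ lies in the zero section. The proof of Lemma \ref{difference} applies, now with a single linear wall and with $M_-$ empty. It identifies our category, linearly over $B$, with $D^b(N)$ for the smooth stacky curve
$$N=\{g=0\}\subset B\times[(\C^l\setminus0)/\Gamma^0].$$
After shrinking $B$ the canonical bundle of $N$ is trivial, so its stabilisers act trivially on its tangent lines. As in (\ref{gerbe}), $D^b(N)\simeq D^b(C)$, where $C$ consists of copies of the components of the smooth curve $|N|$.

If $\dim B=0$, then $C$ is projective with trivial canonical bundle, which is case 2.

If $\dim B=1$, then both positive weights are less than $1$, so the critical locus is all of $B$. The curve $N$ has a component which dominates $B$, and so meets every fibre. As $N$ is smooth, it cannot also contain a fibre. Hence $C\to B$ is finite and flat, which is case 1.

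Finally, $\dim B=2$ does not occur. It would give $g=x_1h$, with $h$ a function on $B$ vanishing to order two, and then the $x_1$-axis would be critical.
\end{proof}

\begin{lem}\label{tstructure}
If $\cc\leq1$, then $Br(X,W)$ has a bounded t-structure.
\end{lem}
\begin{proof}
Compatible t-structures on the charts glue to a t-structure on global sections, and finitely many charts suffice. So we only need to make a compatible choice on each connected component of $S$.

Suppose first that the component has charts of type 1. Call a t-structure on $\mathcal C(B)\simeq D^b(C)$ \emph{standard} if it is a shift of the usual one on each component of $C$. This notion does not depend on the equivalence. Indeed $C$ is affine, and a derived equivalence between connected affine schemes is exact up to a shift \cite{RZ}. So the standard t-structures form a sheaf on $S$, which is a torsor for $B\mapsto H^0(C,\Z)$.

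The scheme $C$ is smooth, and finite and flat over $B$. So a section of this torsor over a dense open set extends uniquely. Choose a dense open set of the form $[B/\Pi]$, with $B$ a chart and $\Pi$ a finite group. Then $H^0(C,\Z)$ is a permutation module for $\Pi$, so its first cohomology vanishes. Hence there is a $\Pi$-invariant standard t-structure over $B$, as required.

In case 2 the component is $[\mathrm{pt}/\Pi]$, and the finite group $\Pi$ acts on $D^b(C)$. Choose one elliptic curve $E\subset C$ from each orbit of summands. Its stabiliser acts on $D^b(E)$ by autoequivalences of finite order. These preserve the usual t-structure, because the space of stability conditions on $E$ is a torsor for the torsion-free group $\widetilde{GL}{}^+_2(\mathbb R)$, whose action commutes with autoequivalences \cite{bridgelandstab}. Now use $\Pi$ to transport this t-structure to the other summands.
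\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $\mathcal A$ be the heart of a bounded t-structure. By Serre duality there are no morphisms of degree greater than $\cc$ between objects of $\mathcal A$. Since $\cc\leq1$, it follows that $Br(X,W)\simeq D^b(\mathcal A)$. This category is smooth and proper. So it has a strong generator, and it is a finite sum of indecomposable categories.

If $\cc=0$, then $\mathcal A$ is semi-simple, and each summand is the derived category of a point.

If $\cc=1$, we use van Roosmalen's theorem \cite[Theorem 1.1]{vR}. It says that an indecomposable Ext-finite abelian 1-Calabi-Yau category is derived equivalent either to the coherent sheaves on an elliptic curve, or to the finite-dimensional $\C[[t]]$-modules. The second category has no strong generator, so each summand is $D^b(E)$ for an elliptic curve $E$. By \cite{LO} the dg-enhancements agree as well.
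\end{proof}

\section{Quasi-equivalences}\label{equivalences}

Now let $(X,W)$ and $(X',W')$ be birational compact Calabi-Yau models.

\subsection{Comparing the geometric phases}

\begin{thm}\label{hyperequiv}
If $\dim X=\cc+2$ and $\cc\leq3$, then $Br(X,W)\simeq Br(X',W')$.
\end{thm}

Here the models need not be connected. They have the same affine base $Y$, and we write $M_\pm$ and $M'_\pm$ for the stacks of Section \ref{hypersection}.

\begin{lem}\label{match}
For each sign, the birational map induces a bijection between the components of $M_\pm$ and those of $M'_\pm$. Corresponding components have the same generic stabiliser, and are birational over $Y/\!\!/G$.
\end{lem}
\begin{proof}
Let $D$ be a component of $\{W=0\}\cap X^\pm$, and let $v$ be its valuation. Then $v(W)=1$. Also $v$ has log discrepancy $1$ over $X'$, since $\Omega$ is a volume form on both models.

The centre of $v$ on $X'$ lies in $\{W'=0\}\cap X'^\pm$, where $W'$ has no critical points. Suppose it has codimension at least two. On an \'etale chart near its generic point, we can then find a function $z$ vanishing on it such that $W'$ and $z$ are part of a co-ordinate system. Extend $v$ to the chart, which does not change its log discrepancy. A normal crossings pair is log canonical, so this log discrepancy is at least $v(W')+v(z)>1$. This is a contradiction.

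So the centre is a component $D'$ of $\{W'=0\}\cap X'^\pm$, and $D$ and $D'$ are equivariantly birational over $Y$. The argument is symmetric in the two models.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperequiv}]
A component of $M_\pm$ is proper exactly when its image in $Y/\!\!/G$ is a point. So Lemma \ref{match} matches the proper components.

Let $N$ and $N'$ be corresponding proper components. Then $\bar N$ and $\bar N'$ are birational projective orbifolds of dimension at most three with trivial canonical bundle. Each is derived equivalent to a projective crepant resolution of its coarse space \cite{BKR, CT}. The two resolutions are birational projective manifolds with trivial canonical bundle. So they are isomorphic if $\cc\leq2$, and derived equivalent by \cite{bridgeland} if $\cc=3$.

By (\ref{gerbe}), $D^b(M_+)$ and $D^b(M'_+)$ therefore have the same Hom-finite indecomposable summands, with the same finite multiplicities. The same holds for $D^b(M_-)$ and $D^b(M'_-)$. By Lemma \ref{difference}, the multiplicity of an indecomposable category in $Br(X,W)$ is its multiplicity in $D^b(M_+)$ minus its multiplicity in $D^b(M_-)$. The theorem follows.
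\end{proof}

\begin{eg}[McKay correspondence in dimension five]
Let $\Gamma\subset SL_5(\C)$ be a finite group containing the scalars $\mu_5$, and let $f$ be a $\Gamma$-invariant quintic with an isolated singularity. Then $([\C^5/\Gamma],f)$ is a compact Calabi-Yau model with $\cc=3$.

Let $X'$ be any projective crepant resolution of $\C^5/\Gamma$. It is the Proj of an algebra of valuation ideals of its exceptional divisors, and crepant divisors over quotient singularities are monomial \cite{IR}. So the R-charge lifts to $X'$. Away from the origin we can use $f$ as an invariant local co-ordinate, and for the same reason the resolution is then a product in the $f$ direction. So the critical locus of $f$ on $X'$ is proper, and
$$Br(X',f)\simeq Br([\C^5/\Gamma],f).$$
\end{eg}

\begin{rem}\label{sharp}
The same proof shows that Conjecture \ref{conj} holds for models of dimension $\cc+2$ whenever all birational projective Calabi-Yau orbifolds of dimension $\cc$ are derived equivalent. The converse also holds, as one sees from the models $(M\times\C^2,uv)$. So the six-dimensional case contains the Bondal-Orlov conjecture for Calabi-Yau fourfolds.
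\end{rem}

\subsection{Transcendental lattices}

Let $M$ be a connected projective manifold of dimension $m$ with trivial canonical bundle. Let $T(M)_\Q\subset H^m(M,\Q)$ be the smallest Hodge substructure whose complexification contains $H^{m,0}(M)$. Let $T(M)$ be its intersection with the lattice of Mukai vectors of topological K-theory classes, even or odd. For an elliptic curve this is $H^1(M,\Z)$. For a K3 or abelian surface it is the usual transcendental lattice.

\begin{thm}\label{periods}
Suppose that $Br(X,W)\simeq D^b(M)$ and $Br(X',W')\simeq D^b(M')$, where $M$ and $M'$ are connected projective manifolds. Then there is a Hodge isometry $T(M)\cong T(M')$.
\end{thm}

There is no restriction here on $\dim X$ or on $\cc$, and $M$ and $M'$ need not be birational. Consider the diagram (\ref{roof}), and the functors
$$\Phi=\pi'_*\pi^*,\qquad\Psi=\pi_*\pi'^*,\qquad\Phi^R=\pi_*(\omega_{\widetilde X/X'}\otimes\pi'^*(-))$$
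between $Br(X,W)$ and $Br(X',W')$. The third is the right adjoint of the first. They are usually not equivalences, but they behave like equivalences on one class.

The form $\Omega$ is killed by $dW\wedge$, so it defines a class
$$\theta\in HH_{\cc}(Br(X,W))$$
in the untwisted sector. This class is non-zero, because $\Omega$ generates the cohomology sheaf $\omega_X/(dW\wedge\Omega_X^{n-1})$, which is non-zero along $\Crit(W)$. Define $\theta'$ in the same way.

\begin{lem}\label{volume}
We have $\Phi(\theta)=\theta'$ and $\Psi(\theta')=\Phi^R(\theta')=\theta$.
\end{lem}
\begin{proof}
The twisted sectors of $\widetilde X$ have dimension less than $n$, so an $n$-form pulls back to zero on them. Hence $\pi^*\theta$ and $\pi'^*\theta'$ are the same class $\tilde\theta$, given by the form $\Omega$ on the untwisted sector of $\widetilde X$.

Quotient singularities are rational, so $R\pi_*\cO=\cO$ and $\pi_*\pi^*$ is the identity. The same holds for $\pi'$. Thus $\pi_*\tilde\theta=\theta$ and $\pi'_*\tilde\theta=\theta'$, which deals with $\Phi$ and $\Psi$. Multiplication by the Chern character of a line bundle fixes a form of top degree, and this deals with $\Phi^R$.
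\end{proof}

\begin{proof}[Proof of Theorem \ref{periods}]
Comparing Serre functors shows that $M$ and $M'$ have dimension $\cc$ and trivial canonical bundle. So $HH_{\cc}(M)=H^{\cc,0}(M)$ is the line spanned by $\theta$, and similarly for $M'$.

Our three functors are dg-functors, so they become Fourier-Mukai transforms between $M$ and $M'$. These act on rational cohomology, preserving the lattices of Mukai vectors and the grading by $p-q$. The action agrees with the action on Hochschild homology \cite{MS}. Note that $T(M)_\Q$ is also the smallest rational subspace of $H^\bullet(M,\Q)$ whose complexification is graded by $p-q$ and contains $H^{\cc,0}(M)$.

By Lemma \ref{volume}, the subspace $\Phi^{-1}(T(M')_\Q)$ has these properties. So $\Phi$ maps $T(M)$ into $T(M')$, and similarly $\Psi$ maps $T(M')$ into $T(M)$. The kernels of $\Psi\Phi-1$ and $\Phi^R\Phi-1$ also have these properties, so they contain $T(M)$. Likewise $\Phi\Psi=1$ on $T(M')$. Hence $\Phi$ is an isomorphism of integral Hodge structures $T(M)\to T(M')$.

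Adjoint functors induce adjoint maps for the Mukai pairing \cite{CW}. So for $a,b\in T(M)$,
$$\langle\Phi a,\Phi b\rangle=\langle a,\Phi^R\Phi b\rangle=\langle a,b\rangle.$$
On middle cohomology the Mukai pairing is the cup product, up to a constant depending only on $\cc$. So $\Phi$ is an isometry.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{anydim}]
In the first case $\cc$ is $0$ or $1$, by Corollary \ref{bounds}. We apply Theorem \ref{small}, using connectedness. If $\cc=0$, both categories are the derived category of a point. If $\cc=1$, they are $D^b(E)$ and $D^b(E')$ for two elliptic curves. By Theorem \ref{periods} the Hodge structures $H^1(E,\Z)$ and $H^1(E',\Z)$ are isomorphic, so $E\cong E'$.

In the second case, Theorem \ref{periods} gives a Hodge isometry of transcendental lattices. Two K3 surfaces, or two abelian surfaces, with this property are derived equivalent by the theorem of Mukai and Orlov \cite{orlovK3}, \cite[Theorem 5.1]{BM}.
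\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{charge}, $r$ is a positive integer. If $r=1$, then $\cc=\dim X-2\leq3$ and Theorem \ref{hyperequiv} applies. If $r\geq2$, then $\cc\leq\dim X-4\leq1$ and Theorem \ref{anydim} applies.
\end{proof}

\end{document}
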